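# Uniform Convergence of Perturbations for a Big Bounce in Loop Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the linear perturbations of the bounce in loop quantum cosmology stay bounded when all wave numbers are summed. We use the anomaly-free equations with holonomy corrections, which are elliptic at high density, and allow any number of scalar fields with any smooth potential. We prove that the Bardeen potential of every solution is bounded, through the bounce and through transitions of the null energy condition, by its Cauchy data on one slice before and one slice after the elliptic phase. The bound holds in every Sobolev norm, without loss of derivatives. Half of the data on each slice can be chosen freely, which gives a well-posed problem for the whole passage. For one monotonic field we find a maximum principle with the best constant, and a necessary and sufficient condition for it to hold. The constant is at most 6/5 for a massless field and 4/3 for a radiation model. Data on both sides are indispensable: we determine exactly which smooth initial data cross the bounce, and show that no quantum state has a polynomially bounded spectrum on both sides.

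## I. Introduction

A bounce can resolve the cosmological singularity only if the inhomogeneities survive it. In general relativity this is delicate. The Bardeen potential of an adiabatic fluid behaves singularly at the bounce or where the null energy condition (NEC) changes sign [1], and vector modes grow during contraction [2].

In loop quantum cosmology (LQC) the bounce comes from quantum geometry and needs no exotic matter [3]. Li and Zhu [4] argued that its perturbations are well behaved. They treated two models, one Fourier mode at a time, to leading order near the critical points. For the massless field one of their two solutions diverges at the bounce, and they set its coefficient to zero.

The equations [5] used in that work have since been replaced by an anomaly-free system [6–8]. There the Laplacian is multiplied by $\Omega=1-2\rho/\rho_c$, so the equations are elliptic in a "Euclidean phase" around the bounce. Single modes can be continued through this phase. The Mukhanov–Sasaki equation is regular at $\Omega=0$ [6], and the pole of the tensor equation there is harmless [9].

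The difficulty lies in the sum over modes. With vacuum data in the contracting phase, the spectrum grows exponentially with the wave number $k$ [10], in conflict with observation [11]. Similar growth is known in other signature-changing models [12,13]. Three responses have been proposed:

- initial data on the surface $\Omega=0$ [14];
- a Tricomi problem, with data on a characteristic and on an arc inside the Euclidean region [9,15];
- a boundary value problem in the Euclidean phase, suggested in [16].

We know of no proof that any problem for the whole passage from contraction to expansion is well posed, and of no bound on the Bardeen potential that is uniform in $k$.

In this paper we supply both, for arbitrary potentials and without discarding any solution. We also obtain sharp pointwise bounds and the exact limits of the initial value problem. Two tools are borrowed. These are boundary conditions of Feynman type, known for hyperbolic operators [17,18], and division by a positive solution in the maximum principle [19].

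Section II describes the background. Section III treats the scalar perturbation, first for general fields, then for one field, and then for two explicit models. Section IV treats the vector and tensor perturbations, and Sec. V contains our conclusions.

## II. Background of LQC bounce

Consider a flat universe with scalar fields $\varphi=(\varphi^1,\dots,\varphi^n)$ and a smooth potential $V$. Let $\epsilon={\rm diag}(\epsilon_j)$, with $\epsilon_j=1$ for an ordinary field and $-1$ for a phantom field. We write
$$X\cdot Y=\sum_j\epsilon_jX^jY^j,\qquad (V')^j=\epsilon_j\partial_jV,\qquad (V'')^j{}_l=\epsilon_j\partial_j\partial_lV .$$
Then $\rho=\frac12\dot\varphi\cdot\dot\varphi+V$ and $\rho+P=\dot\varphi\cdot\dot\varphi$, where an overdot is a derivative in cosmic time. The symbols $|X|$ and $\langle X,Y\rangle$ refer to the Euclidean product.

Put $\kappa=4\pi G$ and $H_m=\sqrt{\kappa\rho_c/6}$. In terms of the holonomy angle $b$, the effective equations [3] are
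$$\rho=\rho_c\sin^2b,\quad H=H_m\sin2b,\quad \dot b=-\frac{\kappa(\rho+P)}{2H_m},\quad \ddot\varphi+3H\dot\varphi+V'=0. \tag{1}$$
They imply
$$\Omega=\cos2b,\qquad \dot H=-\kappa\Omega(\rho+P). \tag{2}$$
We place the bounce $b=\pi/2$ at $t=0$, set $a(0)=1$ and use Planck units.

We consider one passage through the Euclidean phase. That is, there are times $T_-<t_-<0<t_+<T_+$ such that:

- $\Omega<0$ on $(t_-,t_+)$;
- $\Omega>0$ on $[T_-,t_-)$ and on $(t_+,T_+]$;
- $\Omega$ is monotonic near each of $t_\pm$.

For ordinary fields $b$ is strictly decreasing unless the fields are static. These conditions therefore hold for every bounce that begins and ends with $0<\rho<\rho_c/2$, whatever the potential. With phantom fields they hold, for example, when $\Omega$ has just two zeros and both are simple.

With $\Omega_-=\max(-\Omega,0)$, define
$$D(s,t)=\Big|\int_s^t\frac{\sqrt{\Omega_-}}{a}\,dt'\Big|,\qquad D=D(t_-,t_+),\qquad D_*=\min_\pm D(0,t_\pm).$$
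Space is a flat torus, and perturbations have zero mean. The positive constants $C,c,m,k_0$ depend only on the background. They do not depend on $k$, on the solution, or on the size of the torus.

## III. Scalar perturbation with holonomy corrections

In the longitudinal gauge the two Bardeen potentials coincide [6], and
$$ds^2=-(1+2\Psi)dt^2+a^2(1-2\Psi)d\mathbf x^2. \tag{3}$$
For a mode $k>0$, with $u=\delta\varphi$, the anomaly-free equations are
$$\begin{aligned}
&\dot\Psi+H\Psi=\kappa\Omega\,\dot\varphi\cdot u,\\
&\ddot u+3H\dot u+(\Omega k^2/a^2+V'')u=4\dot\varphi\dot\Psi-2V'\Psi,\\
&\frac{k^2}{\kappa a^2}\Psi=\ddot\varphi\cdot u-\dot\varphi\cdot(\dot u-\dot\varphi\Psi).
\end{aligned}\tag{4}$$
For one field these are Eqs. (104), (107) and (106) of [6] in cosmic time. In the last one we have eliminated $\dot\Psi$ and cancelled a common factor $\Omega$. For several fields we sum the matter terms, and we check consistency below. No adiabatic condition is imposed.

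Introduce $p=a^3(\dot u-\dot\varphi\Psi)$ and $Wu=V''u-3\kappa\Omega\,\dot\varphi\,(\dot\varphi\cdot u)$. Equations (4) become
$$\begin{aligned}
(a\Psi)^{\textstyle\cdot}&=\kappa a\Omega\,\dot\varphi\cdot u,\\
\dot u&=p/a^3+\dot\varphi\Psi,\\
\dot p&=-k^2a\Omega u-a^3Wu+a^3\ddot\varphi\Psi,
\end{aligned}\tag{5}$$
with the constraint
$$\mathcal C:=\frac{k^2a}{\kappa}\Psi-a^3\ddot\varphi\cdot u+\dot\varphi\cdot p=0. \tag{6}$$

Differentiating the last equation of (1) gives $(a^3\ddot\varphi)^{\textstyle\cdot}=-a^3W\dot\varphi$. Hence (5) yields
$$\dot{\mathcal C}=-\big[(a^3\ddot\varphi)^{\textstyle\cdot}+a^3W\dot\varphi\big]\cdot u=0 .$$
The constraint thus propagates, and the solutions form a $2n$-dimensional space with coordinates $(u,p)$. All of them are smooth, because (5) is linear with smooth coefficients.

For two solutions, (5) and (6) give
$$\frac{d}{dt}(u_1\cdot p_2-p_1\cdot u_2)=\frac{k^2a}{\kappa}(\Psi_2\Psi_1-\Psi_1\Psi_2)=0. \tag{7}$$
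So the evolution of the pair $(u,\epsilon p)$ is canonical.

By (6), $|\Psi|\le Ck^{-2}(|u|+|p|)$. For $k\ge1$ we can therefore write
$$\dot u=\frac{p}{a^3}+r_1,\qquad \dot p=-k^2a\Omega u+r_2,\qquad k^2|r_1|+|r_2|\le C(|u|+|p|). \tag{8}$$
With $\Lambda=\sqrt{1+k^2}$, we measure a mode by
$$N^2=\Lambda^2|u|^2+|p|^2,\qquad \mathcal E=|\Psi|+\Lambda^{-2}N, \tag{9}$$
and we put $\mathcal N=N(T_-)+N(T_+)$. The coefficients are real, so it suffices to prove estimates for real solutions.

### A. General scalar fields

#### 1. Away from the bounce

Let $k\ge k_0$, with $k_0$ large, and define
$$E=|p|^2+a^4(1+k^2|\Omega|)|u|^2 .$$
Then $c(|u|^2+|p|^2)\le E\le CN^2$ and $N^2\le Ck^2E$. From (8), for $t\ne t_\pm$,
$$\dot E=k^2a^4\frac{d|\Omega|}{dt}|u|^2+4k^2a\,\Omega_-\langle u,p\rangle+O(E), \tag{10}$$
uniformly in $k$.

On $[t_+,T_+]$ the second term vanishes. Also $\dot\Omega\ge0$ near $t_+$, and $|\dot\Omega|\le C\Omega$ on the rest of this interval. Hence $\dot E\ge-CE$, and integrating backward gives $E(t)\le CE(T_+)$. In the same way $\dot E\le CE$ on $[T_-,t_-]$. Thus
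$$|u|+|p|\le C\mathcal N\quad\text{on }[T_-,t_-]\cup[t_+,T_+]. \tag{11}$$

On the whole interval, (10) gives
$$|\dot E|\le\Big[\frac{k^2|\dot\Omega|}{1+k^2|\Omega|}+\frac{2k\sqrt{\Omega_-}}{a}+C\Big]E .$$
The first term has integral $O(\ln k)$, because $\Omega$ is monotonic near its zeros. So for any two times
$$N(t)\le Ck^me^{kD(s,t)}N(s). \tag{12}$$

#### 2. Near the bounce

On $[t_-,t_+]$ put $K=k^2a|\Omega|$ and $Q=\langle u,p\rangle$. By (8),
$$\dot Q\ge(a^{-3}-Ck^{-2})|p|^2+(K-C)|u|^2-C|u||p|. \tag{13}$$

Fix a large number $L$, and let $s_\pm\in(t_-,t_+)$ be times near $t_\pm$ at which $k^2|\Omega|=L$. For large $k$ we have $k^2|\Omega|\ge L$ on the core $[s_-,s_+]$, and $k^2|\Omega|\le L$ on the two remaining layers. The total length $\ell_k$ of the layers tends to zero as $k\to\infty$, and $kD(s_\pm,t_\pm)\le C$.

In the layers, (13) gives $\dot Q\ge c|p|^2-C|u|^2$. In the core it gives
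$$\dot Q\ge c(|p|^2+K|u|^2),\qquad \dot Q\ge\Big(\frac{2k\sqrt{|\Omega|}}{a}-C\Big)|Q|. \tag{14}$$
The second inequality uses the arithmetic–geometric mean inequality and $\sqrt{X-C}\ge\sqrt X-\sqrt C$. We take $L$ so large that its bracket is positive. For $t_1<t_2$ in the core it follows that
$$\begin{aligned}
Q(t_2)&\ge c\,e^{2kD(t_1,t_2)}Q(t_1)&&\text{if }Q(t_1)>0,\\
|Q(t_1)|&\ge c\,e^{2kD(t_1,t_2)}|Q(t_2)|&&\text{if }Q(t_2)<0.
\end{aligned}\tag{15}$$

We first bound $u$. Integrals and suprema now refer to $[t_-,t_+]$. Integrating $\dot Q$ and using (11) at the end points gives
$$c\int|p|^2dt\le C\mathcal N^2+C\ell_k\sup|u|^2 .$$
The first equation of (8) gives $\sup|u|^2\le C\mathcal N^2+C\int|p|^2dt$. For $k_0$ large, the term containing $\ell_k$ can be absorbed. Hence
$$\sup|u|^2+\int|p|^2dt\le C\mathcal N^2. \tag{16}$$

To bound $p$ at each time, set $\tilde u=u-\int_{t_-}^tr_1\,dt'$. Then
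$$\dot{\tilde u}=p/a^3,\qquad \dot p=K\tilde u+g,\qquad g=K\int_{t_-}^tr_1\,dt'+r_2 .$$
Since $K\le Ck^2$, Eqs. (8) and (16) give $\int|g|\,dt\le C\mathcal N$.

Suppose that a component $p^j$ is positive at time $t$. There are two cases.

- If $\tilde u^j(t)\ge0$, go forward to the first zero of $p^j$, or to $t_+$ if there is none. Along the way $\tilde u^j$ stays nonnegative, so $\dot p^j\ge g^j$.
- If $\tilde u^j(t)<0$, go backward to the nearest zero of $p^j$, or to $t_-$. Along the way $\tilde u^j$ stays negative, so $\dot p^j\le g^j$.

In both cases $p^j(t)\le\max_\pm|p^j(t_\pm)|+\int|g|\,dt$. The same argument applies to the negative of the solution. Together with (11) and (16), this proves
$$\sup_{[T_-,T_+]}(|u|+|p|)\le C\mathcal N\qquad(k\ge k_0). \tag{17}$$

By (6), Eq. (17) gives $|\Psi|\le Ck^{-2}\mathcal N$. For $k\le k_0$ the coefficients of (5) are uniformly bounded, so Gronwall's inequality bounds $|\Psi|+|u|+|p|$ by $C\mathcal E(T_-)$. We have reached the main estimate.

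**Result 1.** *Every solution of (4), for every $k>0$, satisfies*
$$\sup_{[T_-,T_+]}\Big[|\Psi|+\Lambda^{-2}(|u|+|p|)\Big]\le C\,[\mathcal E(T_-)+\mathcal E(T_+)]. \tag{18}$$
*Consequently, for every real $s$,*
$$\sup_t\|\Psi(t)\|_{H^s}\le C\sum_\pm\big(\|\Psi\|_{H^s}+\|u\|_{H^{s-1}}+\|p\|_{H^{s-2}}\big)(T_\pm). \tag{19}$$

Equation (19) follows by squaring and summing over modes. If its right side is finite for some $s>3/2$, the Fourier series of $\Psi$ converges uniformly in space and time. For one field with $\dot\varphi(T_\pm)\neq0$, Eqs. (5) and (6) give $\mathcal E\le C(|\Psi|+\Lambda^{-1}|\dot\Psi|)$ at $T_\pm$. The right side of (19) is then controlled by the usual wave-energy norm of $\Psi$ itself.

At the bounce the estimate is much stronger. For $|t|\le1/k$ we have $|\dot N|\le CkN$ and, by (14), $\dot Q\ge cN^2$. Hence either $Q(1/k)$ or $-Q(-1/k)$ is at least $cN(0)^2/k$. By (15), one of $|Q(s_\pm)|$ is then at least $ck^{-1}e^{2kD_*}N(0)^2$. By (17), both are at most $C\mathcal N^2$. Using (6) for $k\ge k_0$ and (18) for smaller $k$, we obtain
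$$|\Psi_k(0)|\le C\Lambda^{1/2}e^{-kD_*}[\mathcal E(T_-)+\mathcal E(T_+)]. \tag{20}$$
So the Bardeen potential at the bounce is real analytic in space whenever the right side of (19) is finite for some $s$.

#### 3. NEC transition problem

For one field, eliminating $u$ produces an equation for $\Psi$ with poles at $\Omega=0$ and at $\dot\varphi=0$ [6]. The system (5) contains no inverse power of $H$, $\Omega$ or $\rho+P$, and the proof never used the sign of $\rho+P$. Result 1 therefore covers:

- the sign changes of $\dot H$ at $t_\pm$, which are the NEC transitions of the effective geometry;
- the turning points of an ordinary field, where the NEC is saturated;
- true sign changes of $\rho+P$ when phantom fields are present.

#### 4. Boundary value problem

The full Cauchy data at $T_-$ and at $T_+$ are not independent. To select an independent set, define for complex solutions
$$f_\pm=\Lambda u(T_\pm)\mp i\epsilon p(T_\pm). \tag{21}$$
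By (7), $J={\rm Im}(u^*\cdot p)$ is constant. Since $|f_\pm|^2=N(T_\pm)^2\pm2\Lambda J$, we have the exact identity
$$|f_-|^2+|f_+|^2=N(T_-)^2+N(T_+)^2. \tag{22}$$
The map from solutions to $(f_-,f_+)$ is therefore injective. Both spaces have dimension $2n$, so it is bijective. Moreover $\mathcal E\le Ck^{-2}N$ for all $k>0$. Combining this with (18) and (22) gives the following.

**Result 2.** *For any $f_\pm\in H^s$ of zero mean there is exactly one solution on $[T_-,T_+]$ satisfying (21) in every mode. It obeys*
$$\sup_t\|\nabla^2\Psi(t)\|_{H^s}\le C\big(\|f_-\|_{H^s}+\|f_+\|_{H^s}\big). \tag{23}$$
*Smooth data give a solution that is smooth on the whole interval.*

The last statement holds because, by (5), each time derivative costs only a fixed power of $\Lambda$. No wave number is exceptional, and no data are prescribed in the Euclidean phase.

Real fields are handled by replacing $i$ in (21) with $i\sigma(\mathbf k)$, where $\sigma=\pm1$ is odd in $\mathbf k$. The proof is unchanged, and real data then correspond one to one to real solutions.

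#### 5. Initial value problem

Let $U=(\Lambda u,\epsilon p)$, so that $|U|=N$, and write $U(T_+)=S_kU(T_-)$. By (7), $S_k$ is symplectic. Its singular values are therefore $\lambda_1\ge\dots\ge\lambda_n\ge1$ and their inverses. Equation (12) gives $\lambda_1\le Ck^me^{kD}$.

For a lower bound, take the $n$-dimensional space of solutions with $p=ku$ at $s_-$. These have $Q(s_-)\ge N(s_-)^2/3k$, so by (15)
$$N(s_+)^2\ge2kQ(s_+)\ge c\,e^{2kD}N(s_-)^2 .$$
By (12), the intervals $[T_-,s_-]$ and $[s_+,T_+]$ each change $N$ by at most a factor $Ck^m$, in either direction. The minimax principle then gives $\lambda_n\ge ck^{-2m}e^{kD}$. Hence
$$\ln\lambda_j=kD+O(\ln k),\qquad j=1,\dots,n. \tag{24}$$

For large $k$, let $\Pi_k$ be the orthogonal projection onto the $n$ leading right singular vectors. Then
$$|S_kU|^2=|S_k\Pi_kU|^2+|S_k(1-\Pi_k)U|^2 .$$
The first term equals $e^{2kD+O(\ln k)}|\Pi_kU|^2$, and the second is at most $|U|^2$. By Result 1, a solution is smooth on $[T_-,T_+]$ exactly when both $U(T_-)$ and $U(T_+)$ decay faster than any power of $k$.

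Now quantize each real mode, with $(u,\epsilon p)$ as the canonical pair. Choose unit vectors $e,e'$ with $S_ke=\lambda_1e'$, and let $\tilde e$ be the unit vector conjugate to $e$. The observables $\langle\tilde e,U(T_-)\rangle$ and $\langle e',U(T_+)\rangle=\lambda_1\langle e,U(T_-)\rangle$ have a commutator of modulus $\Lambda\lambda_1$. Their squares are bounded by $N(T_-)^2$ and $N(T_+)^2$. The uncertainty relation bounds the product of these two expectation values from below.

**Result 3.** *Smooth initial data at $T_-$ have a smooth solution on $[T_-,T_+]$ if and only if $e^{kD}\Pi_kU_{\mathbf k}(T_-)$ decays faster than any power of $k$. The other $n$ components are unrestricted. In every quantum state, the expectation values satisfy*
$$\big\langle N(T_-)^2\big\rangle\,\big\langle N(T_+)^2\big\rangle\ge\tfrac14\Lambda^2\lambda_1^2=e^{2kD+O(\ln k)}. \tag{25}$$

So one slice cannot replace the two slices in Result 1. Also, a change of vacuum cannot remove the growth found in [10]. It can only move some or all of it to the other side of the bounce.

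### B. Single scalar field

Take one ordinary field with $\dot\varphi\neq0$ on $[t_-,t_+]$. Put $y=a\Psi$ and $\chi=u/\dot\varphi$. In position space, (4) becomes
$$\dot y=-A\chi,\qquad \dot\chi=\frac ya+B\nabla^2y,\qquad A=a\dot H,\quad B=\frac1{\kappa a^3\dot\varphi^2}. \tag{26}$$
Here $A>0$ on $(t_-,t_+)$ and $H(t_\pm)=\pm H_m$. With $a_\pm=a(t_\pm)$, define
$$\theta=\frac{H_m}{a_-+a_+}\int_{t_-}^{t_+}a\,dt. \tag{27}$$
For any function $I(t)$ with $\dot I=a$, the system (26) has the homogeneous solutions
$$(y_0,\chi_0)=(a-HI,\ I/a),\qquad (y_1,\chi_1)=(H,\ -1/a). \tag{28}$$
We choose $I(t_-)=-\theta a_-/H_m$. Then $I(t_+)=\theta a_+/H_m$ and $y_0(t_\pm)=(1-\theta)a_\pm$.

#### 1. The case $\theta<1$

Since $\dot y_0=-\dot HI$, the function $y_0$ first increases and then decreases. It is therefore positive on $[t_-,t_+]$. For any solution, (26) gives
$$\partial_t(y/y_0)=-\frac{A(\chi y_0-y\chi_0)}{y_0^2},\qquad \partial_t(\chi y_0-y\chi_0)=By_0\nabla^2y .$$
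Thus $v=y/y_0$ satisfies
$$\partial_t\Big(\frac{y_0^2}{A}\,\partial_tv\Big)+By_0^2\nabla^2v=0. \tag{29}$$
This equation is elliptic in the open slab and has no undifferentiated term. By Hopf's maximum principle [19], $|v|$ attains its maximum at $t=t_-$ or $t=t_+$. Hence every smooth solution obeys
$$|\Psi(t,\mathbf x)|\le\frac{1-HI/a}{1-\theta}\,\max_\pm\|\Psi(t_\pm)\|_\infty,\qquad t_-\le t\le t_+. \tag{30}$$

Applied to a single mode, (30) gives uniqueness, and hence existence, for prescribed $\Psi_k(t_\pm)$. By the mean value theorem for $\dot y=-A\chi$, we have $|\chi_k|\le C\sup|y_k|$ at some time in the slab. The second equation of (26) then gives $|\chi_k|\le C\Lambda^2\sup|y_k|$ throughout it. By (6), and by (12) applied outward from $t_\pm$, the whole solution on $[T_-,T_+]$ is bounded by a fixed power of $\Lambda$ times the data. Smooth data thus give a smooth solution.

The factor in (30) cannot be lowered. The mode with $\Psi_k(t_\pm)=1$ tends to exactly this factor as $k\to0$.

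#### 2. The case $\theta\ge1$

Consider the mode with $y(t_-)=0$ and $\chi(t_-)=-1$. At $k=0$ it is $y=H_my_0+(1-\theta)a_-y_1$, so that
$$y(t_+)=H_m(1-\theta)(a_-+a_+)\le0 .$$
If $k^2B>1/a$ throughout the slab, then $y$ and $-\chi$ both increase, and $y(t_+)>0$. By continuity, there is a $k_*\ge0$ for which a nonzero mode vanishes at both $t_-$ and $t_+$. Taking $k=k_*$, or $k\to0$ if $k_*=0$, excludes any bound in terms of $\Psi(t_\pm)$ that holds on all tori.

**Result 4.** *The Bardeen potential in the Euclidean phase is bounded by its values on the two surfaces $\rho=\rho_c/2$, with a constant independent of the torus, if and only if $\theta<1$. In that case arbitrary smooth values on these surfaces determine a unique smooth solution on $[T_-,T_+]$. The bound (30) is optimal at every time, and at the bounce it reads*
$$\|\Psi(0)\|_\infty\le\frac1{1-\theta}\max_\pm\|\Psi(t_\pm)\|_\infty .$$

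There is a simple sufficient condition. Let $w=P/\rho$, and let $\nu$ be the minimum of $3(1+w)$ on $[t_-,t_+]$. By (1), $\tau=\cot b$ obeys $\dot\tau=3(1+w)H_m$, with $\tau(t_\pm)=\pm1$. Hence $H_m|t_\pm|\le1/\nu$. Since $a$ increases with $|t|$, it follows that $\theta\le1/\nu$.

If $\nu>1$, we may also use $I=\int_0^ta\,dt'$ in (29). For this choice $1-1/\nu\le y_0/a\le1$, and so
$$\sup_{[t_-,t_+]}\|\Psi(t)\|_\infty\le\frac{\nu}{\nu-1}\max_\pm\|\Psi(t_\pm)\|_\infty. \tag{31}$$
This applies to any potential that stays below $5\rho_c/12$ during the Euclidean phase, because there $3(1+w)=6(1-V/\rho)$ and $\rho\ge\rho_c/2$.

### C. Massless scalar field and radiation model

For constant $w$, with $\nu=3(1+w)$, the potential [20]
$$V=\tfrac12(1-w)\rho_c\cosh^{-2}\!\big(\sqrt{\kappa\nu/2}\,\varphi\big)$$
has the exact solution
$$\tau=\nu H_mt=\sinh\big(\sqrt{\kappa\nu/2}\,\varphi\big),\qquad a=(1+\tau^2)^{1/\nu},\qquad \Omega=\frac{\tau^2-1}{\tau^2+1}. \tag{32}$$
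The case $\nu=6$ is the massless field of [4]. The case $\nu=4$ expands like radiation in the far past and future, as the toy model of [4] was designed to do.

#### 1. Near the bounce

From (32),
$$\theta=\frac1\nu\int_0^1\Big(\frac{1+\tau^2}{2}\Big)^{1/\nu}d\tau,\qquad D=\frac1{\nu H_m}\int_{-1}^1\frac{\sqrt{1-\tau^2}\,d\tau}{(1+\tau^2)^{1/2+1/\nu}}. \tag{33}$$
By (31), the Bardeen potential in the Euclidean phase never exceeds $6/5$ of its largest boundary value for the massless field, or $4/3$ of it for radiation. This holds for inhomogeneities of any shape. The other case of Result 4 also occurs: $w=-8/9$ gives $\theta=36/35$.

#### 2. Far from the bounce

Let $\nu\ge2$ and $t\ge T_+$. Put $\zeta=\Psi+H\chi$ and $Y=y/H$. Equation (26) gives
$$\dot\zeta=-k^2BH^2Y,\qquad \dot Y=a\,(1/H)^{\textstyle\cdot}\,\zeta .$$
Therefore $F=\zeta^2+k^2\Gamma Y^2$ satisfies $\dot F=k^2\dot\Gamma Y^2$, where
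$$\Gamma=\frac{BH^4}{a|\dot H|}=\frac{4\tau^4}{\nu^2a^4(\tau^4-1)} .$$
This function decreases for $\tau>1$, so $F^{1/2}\le C\Lambda\mathcal E(T_+)$.

For $k\ge1$ we obtain $|\Psi|=H|Y|/a\le\nu aHF^{1/2}/(2k)$, and $aH$ is bounded because $\nu\ge2$. For $k\le1$, integrating $\dot Y$ gives $|\Psi|\le(H/a)|Y(T_+)|+\sup|\zeta|$, and $H/a$ is decreasing. In both cases $|\Psi|\le C\mathcal E(T_+)$. The past is treated in the same way.

So for both models the bound (19) holds with the supremum taken over all $t\in\mathbb R$.

## IV. Vector and tensor perturbations with holonomy corrections

Scalar fields carry no vorticity, and the diffeomorphism constraint then forces the gauge-invariant vector mode to vanish [21]. With a vortical source, the equations of [21] give a metric perturbation proportional to $a^{-2}$ for every $k$. This bound is already uniform, and we add nothing to it.

A tensor mode obeys [8]
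$$\ddot h+(3H-\dot\Omega/\Omega)\dot h+\Omega k^2h/a^2=0 .$$
Its regular first-order form is
$$\dot h=\Omega q/a^3,\qquad \dot q=-k^2ah. \tag{34}$$
The variables $u=q$ and $p=-k^2a^4h$ satisfy (8) with $r_1=0$ and $r_2=4Hp$. The proof of (17) used only (8), and for $k\le k_0$ the coefficients of (34) are bounded. Hence, for all $k$,
$$\sup_{[T_-,T_+]}|h|\le C\sum_\pm\big(|h|+\Lambda^{-1}|q|\big)(T_\pm). \tag{35}$$

In the Euclidean phase, each component of the tensor field satisfies
$$\partial_t\big(a^3|\Omega|^{-1}\partial_th\big)+a\nabla^2h=0 .$$
The maximum principle therefore holds with constant one, on every background of Sec. II.

## V. Discussion and conclusions

The conclusion of [4] concerned single modes of two models near isolated times. In the anomaly-free theory we have strengthened it to a bound for all solutions, all wave numbers and all smooth potentials, over the whole passage through the bounce. The bound comes with a well-posed problem whose data lie in the two Lorentzian regions. For one monotonic field it also has a pointwise form with an optimal constant. A perturbation that is small in the norm (19) on both sides of the Euclidean phase cannot have a large Bardeen potential inside it.

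The results also show where convergence ends. Half of the Cauchy data in the contracting phase must be analytic, with a radius set by $D$, and no quantum state avoids exponential growth on both sides. The well-posed problems therefore need information from the expanding phase. They do not restore deterministic evolution through the bounce, in agreement with the interpretation in [9].

All our statements concern the linearized effective equations with the deformed constraint algebra. The dressed metric [22], hybrid [23] and cuscuton [24] descriptions share the background but treat perturbations differently, and they are not covered. We have not studied nonlinear backreaction.
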